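\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\medskip\noindent\emph{(#1) #2}\smallskip}
\def\dd{\hbox{-}}

\title[Grids and paths at distance three]{The grid theorem and Menger's theorem fail at distance three in graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In graphs of bounded degree, two basic theorems about disjoint subgraphs remain true for subgraphs at distance two. Large treewidth forces a large grid as an induced minor, and many disjoint paths between two sets force many such paths with no edges between them. It has been conjectured that both statements hold at every distance.

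We show that both fail at distance three. We construct graphs of maximum degree four and arbitrarily large girth and treewidth that do not contain the $56\times56$ grid as a $3$-fat minor. The same graphs contain arbitrarily many disjoint paths between two vertex sets, but no three such paths at pairwise distance at least three. Moreover, they are not uniformly quasi-isometric to members of any proper minor-closed class. Thus the coarse grid conjecture, the weak coarse Menger conjecture and the weak fat minor conjecture are all false for graphs of bounded degree. The earlier counterexamples to these conjectures have unbounded degree.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and have no loops or parallel edges. A \emph{tree decomposition} of a graph $G$ assigns a set of vertices of $G$, called a \emph{bag}, to each node of a tree, so that the ends of each edge lie in a common bag and the bags containing any given vertex form a nonempty subtree. The \emph{treewidth} $\tw(G)$ is the least $k$ for which this can be done with bags of size at most $k+1$.

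By the grid theorem \cite{RS}, large treewidth forces a large grid minor. The theorem does not control the edges between different parts of the minor, and so it says little about classes defined by forbidden induced subgraphs. Aboulker, Adler, Kim, Sintiari and Trotignon \cite{AAKST} proposed that a bound on the degree restores this control. Abrishami, Chudnovsky and Vu\v{s}kovi\'c \cite{ACV} confirmed one of their conjectures by showing that even-hole-free graphs of bounded degree have bounded treewidth. Korhonen then proved the general statement, and an analogue of Menger's theorem followed.

\begin{theorem}\label{thm:known}
For all $\Delta$ and $k$ there is an integer $m$ such that the following hold for every graph $G$ of maximum degree at most $\Delta$.
\begin{enumerate}
\item[(i)] \textup{(\cite{Kor})} If $\tw(G)\ge m$, then the $k\times k$ grid is an induced minor of $G$.
\item[(ii)] \textup{(\cite{GKL,HNST})} If $S,T\subseteq V(G)$ and there are $m$ disjoint $S$--$T$ paths, then there are $k$ $S$--$T$ paths at pairwise distance at least two.
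\end{enumerate}
\end{theorem}

Later work has relaxed the degree bound in such statements; see for instance \cite{CCPR,HJ}. Here we keep the degree bound and ask how far apart it allows the pieces to be pushed. Bounded degree limits the size of balls of every fixed radius, so there is no evident reason to stop at distance two.

The question belongs to the coarse graph theory of Georgakopoulos and Papasoglu \cite{GP}. A graph $H$ is a \emph{$d$-fat minor} of $G$ if there are connected sets $B_v\subseteq V(G)$ for $v\in V(H)$, and a $B_u$--$B_v$ path $P_{uv}$ for each $uv\in E(H)$, such that any two of these sets and paths are at distance at least $d$, except for the pairs $B_v,P_e$ in which $v$ is an end of $e$. The \emph{coarse grid conjecture} of \cite{GP} asserts that graphs excluding a fixed grid as a $d$-fat minor are uniformly quasi-isometric to graphs of bounded treewidth. For bounded degree it reads as follows.

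\begin{conjecture}\label{conj:grid}
For all $\Delta,d,k$ there is $m$ such that every graph of maximum degree at most $\Delta$ and treewidth at least $m$ has the $k\times k$ grid as a $d$-fat minor.
\end{conjecture}

The corresponding question about paths is raised in \cite{GKL,HNST}. It is a weakening of the \emph{coarse Menger conjecture} of \cite{AHJKW,GP}.

\begin{conjecture}\label{conj:menger}
For all $\Delta,d,k$ there is $m$ such that if a graph of maximum degree at most $\Delta$ has $m$ disjoint $S$--$T$ paths, then it has $k$ $S$--$T$ paths at pairwise distance at least $d$.
\end{conjecture}

Theorem \ref{thm:known} implies both conjectures for $d=2$, and Conjecture \ref{conj:menger} holds for $k=2$ and every $d$ \cite{AHJKW,GP}. The coarse Menger conjecture said that if the $k$ paths do not exist, then $k-1$ balls of bounded radius meet all $S$--$T$ paths. Nguyen, Scott and Seymour \cite{NSS1} disproved it, but in their example a bounded number of balls still suffices. They later disproved this \emph{weak} form as well \cite{NSS2}. Building on that construction, Albrechtsen and Davies \cite{AD} disproved the coarse grid conjecture. They also disproved the \emph{weak fat minor conjecture} of \cite{DHIM}, which says that graphs excluding a fat minor are uniformly quasi-isometric to graphs excluding some minor. The graphs in \cite{NSS2,AD} have unbounded degree, and to our knowledge Conjectures \ref{conj:grid} and \ref{conj:menger} have remained open.

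We disprove both, at the first distance not covered by Theorem \ref{thm:known}.

\begin{theorem}\label{thm:grid}
For all positive integers $g$ and $k$ there is a graph of maximum degree at most four, girth at least $g$ and treewidth at least $k$ that does not have the $56\times56$ grid as a $3$-fat minor.
\end{theorem}

\begin{theorem}\label{thm:menger}
For all positive integers $g$ and $m$ there are a graph $G$ of maximum degree at most four and girth at least $g$, and sets $S,T\subseteq V(G)$, such that $G$ has $m$ disjoint $S$--$T$ paths but no three $S$--$T$ paths at pairwise distance at least three.
\end{theorem}

By the results above, neither the distance in these theorems nor the number of paths in Theorem \ref{thm:menger} can be lowered to two. Since balls of bounded radius have bounded size, Theorem \ref{thm:menger} also gives a new disproof of the weak coarse Menger conjecture. Our graphs further refute the weak fat minor conjecture for bounded degree.

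\begin{theorem}\label{thm:qi}
For all positive integers $L$ and $t$, the graph in Theorem \ref{thm:grid} can be chosen so that every graph to which it is $L$-quasi-isometric has a $K_t$ minor.
\end{theorem}

Theorems \ref{thm:grid} and \ref{thm:menger} also hold for maximum degree three if the distance is raised to six (Corollary \ref{cor:subcubic}).

\subsection{Outline of the proof}

Call two paths \emph{far} if their distance is at least three. Two ideas are taken from \cite{NSS1,NSS2}. The first is to build a graph with a root that lies on one of any two far $S$--$T$ paths; such a graph has no three pairwise far $S$--$T$ paths. The second is to use a binary tree, in which siblings cannot lie on two far paths. In \cite{NSS2} the connectivity between $S$ and $T$ is raised by combining many copies of the previous graph and identifying their roots, and this makes the degree grow.

We avoid the identification by controlling \emph{which} of the two paths contains the root. The sets $S$ and $T$ are ordered from bottom to top, and we maintain that far paths behave as though the graph were drawn in a disc with the root at the top. So it is the upper path that contains the root. Now place two copies in series, with the second turned upside down. One path must visit the root of the first copy, and the other must visit the root of the second. We give these two roots a common neighbor. The paths can then stay far only if one of them uses the new vertex, which becomes the next root.

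The new vertex joins the top of the picture to the bottom, and so seems to destroy the planar behavior. However, no two far paths run from left to right while avoiding it. We may therefore reverse the right-hand boundary, as one would across a cutset of size two in a planar graph, and the induction continues. This step is carried out in Section \ref{sec:frames}.

In Section \ref{sec:construction} we iterate it, gaining one more disjoint path every two steps. In Section \ref{sec:grid} we exclude a fat grid, and in Section \ref{sec:qi} we treat quasi-isometries. That a failure of the coarse Menger property can be used for these two purposes is the insight of \cite{AD}. The main theorems are deduced in Section \ref{sec:final}. The only graph-theoretic results we use are Menger's theorem and the Helly property of subtrees of a tree.

\subsection{Terminology and notation}

Paths need not be induced, and we identify a path with its vertex set when convenient. An \emph{$X$--$Y$ path} has one end in $X$ and the other in $Y$; its interior may meet $X\cup Y$. The least length of such a path in $G$ is $\dist_G(X,Y)$. The sets $X$ and $Y$ are \emph{far} in $G$ if $\dist_G(X,Y)\ge3$. Sets that are far in $G$ are far in every subgraph of $G$ containing them. We write $N[X]$ for the set of vertices at distance at most one from $X$. A set is \emph{connected} if it is nonempty and induces a connected graph. The Helly property gives the following standard fact.

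\begin{lemma}\label{lem:helly}
For every tree decomposition of $G$ and every family of pairwise intersecting connected sets in $G$, some bag meets every member of the family.
\end{lemma}

For a positive integer $L$, a graph $G$ is \emph{$L$-quasi-isometric} to a graph $H$ if there is a map $f:V(G)\to V(H)$ such that every vertex of $H$ is within distance $L$ of the image of $f$, and
\[
\tfrac1L\dist_G(u,v)-L\le \dist_H(f(u),f(v))\le L\dist_G(u,v)+L
\qquad\text{for all }u,v\in V(G).
\]

From now on a positive integer $g$ is fixed. It serves only to make the girth large.

\section{Frames and their doubles}\label{sec:frames}

This section describes the inductive step of the construction. A \emph{frame of width $k\ge0$} is a quadruple $F=(G,S,r,T)$, where $G$ is a graph, $S=(s_1,\dots,s_k)$ and $T=(t_1,\dots,t_k)$, and
\[
s_1,\dots,s_k,\ r,\ t_k,\dots,t_1
\]
are distinct vertices of $G$. This list, read cyclically, is the \emph{boundary} of $F$. The vertex $r$ is the \emph{root}, and the terms of $S$ and $T$ are the \emph{terminals}. We also regard $S$ and $T$ as sets.

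Two paths \emph{cross} in a cyclic order if their four ends are distinct, belong to that order, and alternate in it. The frame $F$ is \emph{good} if:
\begin{enumerate}
\item[(F1)] no two far paths of $G$ cross in the boundary of $F$; and
\item[(F2)] of every two far $S$--$T$ paths of $G$, one contains $r$.
\end{enumerate}

Let $F^1=(G^1,S^1,r^1,T^1)$ and $F^2=(G^2,S^2,r^2,T^2)$ be disjoint copies of a frame of width $k$. Form a graph $G$ from $G^1\cup G^2$ as follows. For each $i\in\{1,\dots,k\}$, join $t^1_i$ to $s^2_{k+1-i}$ by a new path of length $g$, called a \emph{rung}. Then add a new vertex $r$ adjacent to $r^1$ and $r^2$. The \emph{narrow double} of the given frame is $(G,S^1,r,T^2)$. Its \emph{wide double} is $(G,S,r,T)$, where
\[
S=(s^1_1,\dots,s^1_k,r^1)\qquad\text{and}\qquad T=(t^2_1,\dots,t^2_k,r^2).
\]
They have width $k$ and $k+1$ respectively. See Figure \ref{fig:double}.

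\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,v/.style={circle,fill=black,inner sep=1.4pt}]
\fill[gray!15] (0,-1.05) rectangle (5.6,1.05);
\draw[fill=white] (0,0) circle (1.5);
\draw[fill=white] (5.6,0) circle (1.5);
\node at (-0.2,0) {$G^1$};
\node at (5.8,0) {$G^2$};
\foreach \i/\j/\a in {1/3/-30,2/2/0,3/1/30}{
  \node[v,label=left:{$s^1_{\i}$}] at ({-1.5*cos(\a)},{1.5*sin(\a)}) {};
  \node[v,label=left:{$t^1_{\i}$}] (p\i) at ({1.5*cos(\a)},{1.5*sin(\a)}) {};
  \node[v,label=right:{$s^2_{\j}$}] (q\i) at ({5.6-1.5*cos(\a)},{1.5*sin(\a)}) {};
  \node[v,label=right:{$t^2_{\j}$}] at ({5.6+1.5*cos(\a)},{1.5*sin(\a)}) {};
  \draw[thick] (p\i)--(q\i);
}
\node[v,label=above:{$r^1$}] at (0,1.5) {};
\node[v,label=below:{$r^2$}] at (5.6,-1.5) {};
\end{tikzpicture}
\caption{The graph $G\setminus r$ for $k=3$. The root $r$ is adjacent to $r^1$ and $r^2$.}
\label{fig:double}
\end{figure}

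\begin{lemma}\label{lem:double}
Both doubles of a good frame are good.
\end{lemma}

\begin{proof}
We use the notation above. The narrow double arises from the wide double by dropping two terminals, so it suffices to treat the wide double $(G,S,r,T)$. Throughout, ``far'' means far in $G$. We compare two cyclic orders:
\begin{align*}
\alpha&:\quad s^1_1,\dots,s^1_k,\ r^1,\ t^2_1,\dots,t^2_k,\ r^2;\\
\beta&:\quad s^1_1,\dots,s^1_k,\ r^1,\ r,\ r^2,\ t^2_k,\dots,t^2_1.
\end{align*}
The order $\beta$ is the boundary of the wide double. Each of the sequences $S$ and $T$ occurs as an interval in both orders, with $T$ reversed in $\beta$.

\step{1}{No two far paths of $G\setminus r$ cross in $\alpha$.}

Take two disjoint closed round discs side by side, as in Figure \ref{fig:double}. Place the boundary of $F^1$ clockwise on the first circle and the boundary of $F^2$ counterclockwise on the second, so that $t^1_i$ faces $s^2_{k+1-i}$ for every $i$. Draw the rungs as disjoint segments in a band joining the discs. The union of the discs and the band is a topological disc $D$, and the vertices of $\alpha$ appear on its boundary in the order $\alpha$.

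Let $P$ be a path of $G\setminus r$ with both ends in $S\cup T$. It is a concatenation of rungs and of \emph{pieces}, where a piece is a maximal subpath contained in $G^1$ or in $G^2$. The ends of a piece in $G^i$ belong to the boundary of $F^i$. Replace each piece by the straight chord between its ends, or by a point if it has just one vertex. Together with the rungs of $P$, this gives a curve $\gamma(P)$ in $D$ joining the ends of $P$.

Let $P$ and $Q$ be two such paths that are far. They share no vertex and no rung. By (F1) for $F^i$, a piece of $P$ and a piece of $Q$ in $G^i$ do not cross in the boundary of $F^i$, so their chords are disjoint. Hence $\gamma(P)$ and $\gamma(Q)$ are disjoint. Disjoint curves in a disc cannot join alternating points of its boundary, and so (1) holds.

\step{2}{There are no two far $S$--$T$ paths in $G\setminus r$.}

Suppose that $P$ and $Q$ are such paths. If neither contains $r^1$, then both have an end in $S^1$. Both must leave $G^1$, and they can do so only at $T^1$. Hence each contains an $S^1$--$T^1$ path of $G^1$ avoiding $r^1$, contrary to (F2) for $F^1$. Thus $r^1\in P\cup Q$, and likewise $r^2\in P\cup Q$.

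Since $r^1$ and $r^2$ have the common neighbor $r$, they lie on the same path, say $P$. The ends of $Q$ are then in $S^1$ and $T^2$. So $Q$ and the subpath of $P$ between $r^1$ and $r^2$ cross in $\alpha$, contrary to (1). Thus (2) holds.

\medskip
Statement (2) is (F2) for the wide double. To prove (F1), suppose that two far paths $P$ and $Q$ cross in $\beta$.

\step{3}{One of $P$ and $Q$ contains $r$.}

Suppose not. By (2), one of them, say $Q$, has both ends in the same sequence $U\in\{S,T\}$. In either of the orders $\alpha$ and $\beta$, the paths cross if and only if exactly one end of $P$ is a term of $U$ lying between the ends of $Q$. Hence they cross in $\alpha$, contrary to (1). Thus (3) holds.

\medskip
We may assume that $r\in P$. Then $Q$ contains none of $r^1,r,r^2$. These three vertices are consecutive in $\beta$, so they lie in the same one of the two arcs into which the ends of $Q$ divide $\beta$. Some end $z$ of $P$ lies in the other arc. Thus $z\in S^1\cup T^2$, and by the symmetry between the two sides we may assume that $z\in S^1$. It follows that exactly one end of $Q$ lies between $z$ and $r^1$ in the sequence $S$.

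Follow $P$ from $z$ until it first meets $\{r^1,r^2\}$, and call this subpath $P'$. It exists and avoids $r$, because $r^1$ and $r^2$ are the only neighbors of $r$. If $P'$ ends at $r^1$, then $P'$ and $Q$ cross in $\alpha$, contrary to (1). So $P'$ ends at $r^2$, and is an $S$--$T$ path. By (2), $Q$ is not an $S$--$T$ path, so both of its ends are in $S$. Exactly one of them comes after $z$ in $S$, and therefore $z$ lies between them. Again $P'$ and $Q$ cross in $\alpha$, contrary to (1).
\end{proof}

\section{The construction}\label{sec:construction}

We now iterate Lemma \ref{lem:double}. Let $F_0$ be the frame of width zero whose graph is a single vertex. For $h\ge1$, let $F_h$ be the wide double of $F_{h-1}$ if $h$ is odd, and the narrow double of $F_{h-1}$ if $h$ is even. Let $G_h$ be the graph of $F_h$. The frame $F_h$ has width $\lceil h/2\rceil$. Since $F_0$ is good, so is every $F_h$.

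The graph $G_h$ consists of a complete binary tree of height $h$, whose vertices we call \emph{nodes}, together with rungs joining some pairs of nodes. In each doubling we call $r^1$ the \emph{left child} and $r^2$ the \emph{right child} of $r$.

\begin{lemma}\label{lem:degree}
Each node of $G_h$ is an end of at most one rung, and no boundary vertex of $F_h$ is an end of a rung. Consequently $G_h$ has maximum degree at most four, girth at least $g$, and at most $g2^{h+1}$ vertices.
\end{lemma}

\begin{proof}
A doubling attaches one rung to each vertex of $T^1\cup S^2$ and none to any other vertex. These vertices leave the boundary, and apart from the new root no vertex enters it. The first assertion follows by induction. The rest holds because nodes have degree at most three in the tree, every cycle contains a rung, and there are fewer than $2^{h+1}$ nodes and fewer rungs than nodes.
\end{proof}

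\begin{lemma}\label{lem:paths}
Let $F_h=(G_h,S,r,T)$. Then $G_h$ has $\lceil h/2\rceil$ disjoint $S$--$T$ paths. If $h$ is even, they can be chosen to avoid $r$.
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. Let $k$ be the width of $F_{h-1}$, and take the $k$ paths given by induction in each of its two copies. Every terminal of either copy is an end of one of these paths. The rungs therefore combine them into $k$ disjoint $S^1$--$T^2$ paths avoiding $r$. If $h$ is even, this is what we need. If $h$ is odd, then $h-1$ is even, so these paths also avoid $r^1$ and $r^2$, and we add the path $r^1\dd r\dd r^2$.
\end{proof}

\begin{lemma}\label{lem:tw}
For every $m\ge1$, we have $\tw(G_{2m})\ge m/5-1$.
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_m$ be the paths of Lemma \ref{lem:paths}. They avoid the root, so by (F2) any two are at distance at most two. Thus the connected sets $N[P_i]$ pairwise intersect. By Lemma \ref{lem:helly}, every tree decomposition has a bag meeting all of them. Since the paths are disjoint and the maximum degree is at most four, each vertex lies in at most five of these sets.
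\end{proof}

\section{Excluding a fat grid}\label{sec:grid}

Fix $h$ and write $G=G_h$. We show that $G$ has a tree decomposition whose bags consist of a few sequences of terminals, and that a fat grid cannot meet any one of these sequences in many rows.

Every node $x$ is the root of a copy $F(x)=(G(x),S(x),x,T(x))$ of the frame $F_j$, where $j$ is the height of $x$. The following facts are immediate from the construction.
\begin{enumerate}
\item[(a)] Every edge of $G$ with exactly one end in $G(x)$ either joins $x$ to its parent, or is the first edge of a rung that starts in $S(x)\cup T(x)$.
\item[(b)] Suppose that $y$ is reached from $x$ by repeatedly passing to the right child. Then $T(y)$ is an initial segment of $T(x)$, and no other term of $T(x)$ lies in $G(y)\setminus y$. Every initial segment of $T(x)$ equals $T(y)$ for some such $y$, possibly $y=x$. The same holds for left children and $S(x)$.
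\end{enumerate}

\begin{lemma}\label{lem:seven}
Let $x$ be a node, let $U$ be $S(x)$ or $T(x)$, and let $1\le j<|U|$. There are no seven pairwise far paths in $G$ that each join one of the first $j$ terms of $U$ to a later term of $U$.
\end{lemma}

\begin{proof}
Say that a path \emph{passes} a node $z$ if it contains $z$ or contains an $S(z)$--$T(z)$ path of $G(z)$.

\step{1}{In a family of pairwise far paths, at most two members pass any given node $z$.}

At most one member contains $z$. By (F2) for $F(z)$, at most one of the others contains an $S(z)$--$T(z)$ path of $G(z)$. Thus (1) holds.

\step{2}{Let $P$ be a path from $T(z)$ to a vertex outside $G(z)\setminus z$. If $P$ uses no edge of a rung with an end in $T(z)$, then $P$ passes $z$. The same holds with $S(z)$ in place of $T(z)$.}

If $P$ avoids $z$, then it leaves $G(z)$. By (a), it first does so at a vertex of $S(z)$. Thus (2) holds.

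\medskip
By symmetry we may assume that $U=T(x)$. If $x$ is a right child, then by (b) we may replace it by its parent. So we may assume that $x$ is either the root of $F_h$ or a left child. Write $T(x)=(t_1,\dots,t_k)$, and use (b) to choose $y$ with $T(y)=(t_1,\dots,t_j)$.

If $x$ is the root of $F_h$, then no rung has an end in $T(y)$. By (b) and (2), every path under consideration passes $y$, and the lemma follows from (1).

Now let $x$ be a left child, with sibling $x'$. Write $S(x')=(s_1,\dots,s_k)$, and let $R_i$ be the rung joining $t_i$ to $s_{k+1-i}$. Let $A$ be the set of ends of $R_1,\dots,R_j$, and let $B$ be the set of ends of $R_{j+1},\dots,R_k$. Use (b) to choose $y'$ with $S(y')=(s_1,\dots,s_{k-j})$. Then $A\cap G(x)=T(y)$ and $B\cap G(x')=S(y')$.

Each path under consideration contains a path $P$ from some $a\in A$ to some $b\in B$ with no internal vertex in $A\cup B$. Each $R_i$ has both ends in $A$ or both in $B$, and its internal vertices have degree two. So $P$ uses no edge of any $R_i$. By Lemma \ref{lem:degree}, no other rung has an end in $T(x)\cup S(x')$. We can therefore apply (b) and (2):
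\begin{itemize}
\item if $a\in T(y)$, then $P$ passes $y$;
\item if $b\in S(y')$, then $P$ passes $y'$;
\item otherwise $a\in S(x')$ and $b\in T(x)$, and $P$ passes $x$.
\end{itemize}
By (1), at most six of the paths can be pairwise far.
\end{proof}

\begin{lemma}\label{lem:td}
The graph $G$ has a tree decomposition in which every bag is the union of at most three vertices and at most four sequences of the form $S(z)$ or $T(z)$.
\end{lemma}

\begin{proof}
By induction on the height of $x$, we find such a decomposition of $G(x)$ in which some bag contains the boundary of $F(x)$. For a leaf $x$, take the single bag $\{x\}$. If $x$ has children $y$ and $z$, create the bag
\[
\{x,y,z\}\cup S(y)\cup T(y)\cup S(z)\cup T(z).
\]
Join it to a bag containing the boundary in each of the decompositions of $G(y)$ and $G(z)$. The new bag contains the boundary of $F(x)$ and both ends of every new rung. For each new rung $v_0\dd\cdots\dd v_g$, attach to it the path of bags $\{v_{i-1},v_i,v_g\}$, for $i=1,\dots,g-1$.
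\end{proof}

\begin{theorem}\label{thm:nogrid}
For every $h$, the $56\times56$ grid is not a $3$-fat minor of $G_h$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the $56\times56$ grid, and suppose that sets $B_v$ and paths $P_e$ exhibit $\Gamma$ as a $3$-fat minor of $G=G_h$. For a subgraph $J$ of $\Gamma$, let $M(J)$ be the union of the sets $B_v$ with $v\in V(J)$ and the paths $P_e$ with $e\in E(J)$. If $J$ is connected, then so is $M(J)$. If $J$ and $J'$ are vertex-disjoint, then $M(J)$ and $M(J')$ are far.

The sets $M(R\cup C)$, where $R$ is a row and $C$ is a column, are connected and pairwise intersect. By Lemma \ref{lem:helly}, some bag of the decomposition in Lemma \ref{lem:td} meets them all. This bag meets $M(R)$ for every row $R$, or meets $M(C)$ for every column $C$, and we may assume the former. The sets $M(R)$ are disjoint and $56>3+4\cdot13$. Hence some sequence $U$ of the form $S(z)$ or $T(z)$ meets $M(R)$ for at least $14$ rows $R$.

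Choose terms $u_1,\dots,u_{14}$ of $U$, in this order, and edges $e_1,\dots,e_{14}$ in distinct rows, such that $u_i\in M(e_i)$. Here an edge is regarded as a subgraph with two vertices. Let $\Gamma'$ be obtained from $\Gamma$ by contracting each $e_i$ to a vertex $w_i$.

\step{1}{There are seven disjoint paths in $\Gamma'$ from $\{w_1,\dots,w_7\}$ to $\{w_8,\dots,w_{14}\}$.}

A set of at most six vertices of $\Gamma'$ meets at most six rows and at most twelve columns. So it misses the row of some $w_i$ with $i\le7$, the row of some $w_{i'}$ with $i'\ge8$, and some column. It therefore does not separate the two sets, and (1) follows from Menger's theorem.

\medskip
Undoing the contractions, we obtain seven vertex-disjoint connected subgraphs $J_1,\dots,J_7$ of $\Gamma$, each containing one of $e_1,\dots,e_7$ and one of $e_8,\dots,e_{14}$. The sets $M(J_1),\dots,M(J_7)$ are connected and pairwise far. Each contains a path from $\{u_1,\dots,u_7\}$ to $\{u_8,\dots,u_{14}\}$, contrary to Lemma \ref{lem:seven}.
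\end{proof}

\section{Quasi-isometries and complete minors}\label{sec:qi}

We next show that every graph quasi-isometric to $G_{2m}$ has a subgraph of bounded degree containing many disjoint paths that are pairwise close. The following lemma turns such paths into a complete minor.

\begin{lemma}\label{lem:minor}
For all positive integers $\Delta,D,t$ there is $N$ with the following property. If a graph of maximum degree at most $\Delta$ has disjoint connected sets $X_1,\dots,X_N$ at pairwise distance at most $D$, then it has a $K_t$ minor.
\end{lemma}

\begin{proof}
Let $b=(\Delta+1)^{2D}$, which bounds the size of a ball of radius $2D$, and let $N>bt^3$. For each pair $\{i,j\}$, let $C_{ij}$ be a shortest $X_i$--$X_j$ path. Call a set of three indices \emph{bad} if it can be written as $\{i,j,l\}$ with $\dist(X_l,C_{ij})\le D$. Each pair $\{i,j\}$ gives rise to at most $b$ bad sets in this way, so there are at most $bN^2$ in all.

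A random set of $t$ indices contains a given set of three with probability at most $(t/N)^3$. Since $bN^2(t/N)^3<1$, some set $I$ of $t$ indices contains no bad set. For distinct $i,j,l\in I$, the path $C_{ij}$ is then disjoint from $X_l$. It is also disjoint from every path $C_{ll'}$, since such a path lies within distance $D$ of $X_l$. Hence the sets $X_i$ and the paths $C_{ij}$ with $i,j\in I$ form a $K_t$ minor.
\end{proof}

\begin{theorem}\label{thm:minor}
Let $L$ and $t$ be positive integers. If $m$ is sufficiently large in terms of $L$ and $t$, then every graph to which $G_{2m}$ is $L$-quasi-isometric has a $K_t$ minor.
\end{theorem}

\begin{proof}
Let $F_{2m}=(G,S,r,T)$, and let $f:V(G)\to V(H)$ be an $L$-quasi-isometry. For each edge $e=uv$ of $G$, choose a path $W_e$ of length at most $2L$ in $H$ from $f(u)$ to $f(v)$. Let $H_0$ be the union of these paths. For each $a\in V(H_0)$, choose an edge $e$ with $a\in W_e$, and let $\pi(a)$ be an end of $e$. Then $\dist_{H_0}(a,f(\pi(a)))\le2L$.

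Put $c=6L^2$, $p=5^c$ and $q=4(2L+1)$. A ball of radius $c$ in $G$ has at most $p$ vertices, and each vertex of $G$ has at most $q$ preimages under $\pi$.

\step{1}{Let $a,a'\in V(H_0)$ and $v\in V(G)$. If $\dist_H(a,f(v))\le2L+1$, then $\dist_G(\pi(a),v)\le c$. Also, $\dist_{H_0}(a,a')\le2L\bigl(\dist_G(\pi(a),\pi(a'))+2\bigr)$.}

In the first assertion, $\dist_H(f(\pi(a)),f(v))\le4L+1$, and so $\dist_G(\pi(a),v)\le L(5L+1)\le c$. For the second, concatenate the paths $W_e$ along a shortest path from $\pi(a)$ to $\pi(a')$. Thus (1) holds.

\medskip
In particular, $\pi$ maps adjacent vertices of $H_0$ to vertices at distance at most $c$. Hence $H_0$ has maximum degree at most $pq$. Let $Z$ be the set of all $a\in V(H_0)$ with $\dist_G(\pi(a),r)\le c$, so that $|Z|\le pq$.

\step{2}{There are at least $m/p-pq$ disjoint $f(S)$--$f(T)$ paths in $H_0\setminus Z$.}

Let $P_1,\dots,P_m$ be disjoint $S$--$T$ paths of $G$. For each $i$, the union of the paths $W_e$ with $e\in E(P_i)$ contains an $f(S)$--$f(T)$ path. If a vertex $a$ lies in this union, then by (1), $P_i$ has a vertex within distance $c$ of $\pi(a)$. So each vertex lies in at most $p$ of these unions. By Menger's theorem, $H_0$ has at least $m/p$ disjoint $f(S)$--$f(T)$ paths. At most $pq$ of them meet $Z$, and so (2) holds.

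\step{3}{Any two $f(S)$--$f(T)$ paths of $H_0\setminus Z$ are at distance at most $2L(2c+4)$ in $H_0$.}

Let $Q$ be such a path. By (1), the images under $\pi$ of consecutive vertices of $Q$ are at distance at most $c$, and the images of its ends are within distance $c$ of $S$ and $T$ respectively. Hence $G$ has an $S$--$T$ path all of whose vertices are within distance $c$ of $\pi(Q)$. This path avoids $r$, because $Q$ avoids $Z$. By (F2), the paths obtained in this way from $Q$ and from a second such path $Q'$ are at distance at most two. Therefore $\dist_G(\pi(Q),\pi(Q'))\le2c+2$, and (3) follows from (1).

\medskip
For large $m$, statements (2) and (3) allow us to apply Lemma \ref{lem:minor} to $H_0$. So $H_0$, and hence $H$, has a $K_t$ minor.
\end{proof}

\section{Proofs of the main theorems}\label{sec:final}

It remains to assemble the results of the preceding sections.

\begin{proof}[Proof of Theorems \ref{thm:grid}, \ref{thm:menger} and \ref{thm:qi}]
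Let $F_{2m}=(G,S,r,T)$. By Lemma \ref{lem:degree}, $G$ has maximum degree at most four and girth at least $g$. By Lemma \ref{lem:paths}, it has $m$ disjoint $S$--$T$ paths. Among three pairwise far $S$--$T$ paths, two would avoid $r$, contrary to (F2). This gives Theorem \ref{thm:menger}.

If $m\ge5(k+1)$, then $\tw(G)\ge k$ by Lemma \ref{lem:tw}, and Theorem \ref{thm:grid} follows from Theorem \ref{thm:nogrid}. Taking $m$ large enough for Theorem \ref{thm:minor} as well gives Theorem \ref{thm:qi}.
\end{proof}

\begin{corollary}\label{cor:subcubic}
For all positive integers $g$ and $m$ there are a graph $G'$ of maximum degree at most three, girth at least $g$ and treewidth at least $m/5-1$, and sets $S',T'\subseteq V(G')$, such that:
\begin{itemize}
\item $G'$ has $m$ disjoint $S'$--$T'$ paths, but no three at pairwise distance at least six; and
\item the $56\times56$ grid is not a $6$-fat minor of $G'$.
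\end{itemize}
\end{corollary}

\begin{proof}
Let $F_{2m}=(G,S,r,T)$. Obtain $G'$ by splitting each vertex of degree four into two adjacent vertices of degree three. Then $G$ arises from $G'$ by contracting a matching; let $S'$ and $T'$ be the preimages of $S$ and $T$. The girth and treewidth of $G'$ are at least those of $G$, and disjoint $S$--$T$ paths lift to disjoint $S'$--$T'$ paths.

Two vertices of $G'$ whose images are at distance at most two are themselves at distance at most five. So connected sets at distance at least six in $G'$ have far connected images in $G$. The remaining assertions follow from (F2) and Theorem \ref{thm:nogrid}.
\end{proof}

We leave two questions open. We have not optimized the distance in Corollary \ref{cor:subcubic}, and do not know whether Conjectures \ref{conj:grid} and \ref{conj:menger} hold when $\Delta=d=3$. Also, for fixed $g$, our $n$-vertex examples have treewidth $\Omega(\log n)$. We do not know whether graphs of bounded degree that exclude a fat grid must have polylogarithmic treewidth.

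\end{document}
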